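\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{enumerate}
\usepackage{cite}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mincut}{\mbox{\textup{min-cut}}}

\begin{document}

\title{Computing linear functions over networks\\ by forwarding and subtracting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a network in which a single receiver demands a linear function of the messages of $s$ sources. Appuswamy and Franceschetti proved that, for a class of functions of rank $s-1$, a cut-based condition is necessary and sufficient for the existence of a linear solution. Their proof uses polynomial transfer matrices and an extension of the source alphabet. We give a short combinatorial proof that uses Menger's theorem once, together with an exchange of edges in a tree. It also shows that no field extension is needed: after the sources scale their messages, every edge in use carries either one message or the difference of two. We include short proofs of the converse for a second class of functions, and of the resulting dichotomy over the binary field.
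\end{abstract}

\section{Introduction}

Network coding~\cite{ACLY} allows the nodes of a network to combine the symbols that they receive. In network computing~\cite{AFKZ}, this ability is used to deliver a function of the source messages to a receiver. When the function is linear, each cut must have at least as many edges as the rank of the function on the sources behind the cut. This \emph{min-cut condition} is also sufficient if the receiver wants all the messages or a single linear combination of them~\cite{AFKZ}.

Appuswamy and Franceschetti~\cite{AF} studied the intermediate ranks. They showed that the condition is sufficient whenever the matrix of the function is equivalent to $(I\ u)$, where $u$ is a column with no zero entry. They also showed that it fails to be sufficient in some network whenever the matrix is equivalent to $(I\ P)$ and $P$ has a zero entry. Guang, Yeung, Yang, and Li~\cite{GYYL} simplified the proof of this negative result and extended it to nonlinear codes, by means of a general bound on the computing capacity. Xu and Ge~\cite{XG} review later work and study three-layer networks.

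For the positive result, the only proof we know is the one in~\cite{AF}, which follows the algebraic method of Koetter and M\'edard~\cite{KM}. The coding coefficients are treated as indeterminates, and $s$ routing solutions are used to show that the $s$ maximal minors of a transfer matrix are nonzero polynomials. The sparse zeros lemma makes these minors simultaneously nonzero over an extension field. The encoders and the decoder are then adjusted to produce the desired function.

Our contribution is a direct construction. We fix one family of $s-1$ edge-disjoint paths and choose a node on each path at which one message is subtracted from another. If these choices cannot be extended or moved closer to the receiver, then either they solve the problem or they exhibit a cut that is too small. No transfer matrix, determinant, or polynomial appears. The code is defined over the source alphabet itself, a strengthening that we have not seen in the literature.

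Several ingredients are borrowed. Scaling at the sources is used in~\cite{AF}. Jaggi et al.~\cite{Jaggi} construct multicast codes along fixed disjoint paths while preserving linear independence. Growing a set of nodes until it exhibits a cut is the method of Ford and Fulkerson~\cite{FF}, and the tree exchange is the usual one for spanning trees.

The paper is arranged as follows. Section~\ref{Sec:model} fixes the model, and Section~\ref{Sec:framework} records two standard facts about cuts. Section~\ref{Sec:linear} proves the results for the two classes of functions. Section~\ref{Sec:conclusion} lists some remaining questions.

\subsection{Network model and preliminaries}\label{Sec:model}

We use the model of~\cite{AF}. A \emph{network} $\N$ is a finite directed acyclic multigraph $(\V,\E)$ with distinct \emph{sources} $\sigma_1,\dots,\sigma_s$ and a further node $\rho$, the \emph{receiver}, which can be reached from every node. Sources may have in-edges.

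The \emph{target function} is $x\mapsto Tx$, where $T\in\F_q^{l\times s}$ has rank $l\ge1$ and no zero column. We write $T_i$ for the $i$-th column of $T$, and $T_K$ for the submatrix formed by the columns indexed by $K$.

\begin{definition}
In a \emph{code over $\F_{q^n}$}, each source $\sigma_i$ generates a message $x_i\in\F_{q^n}$. Each edge carries one element of $\F_{q^n}$, which is a function of the symbols entering its tail and, if the tail is a source, of that source's message. The receiver outputs a function of the symbols entering it. The code is a \emph{solution} if this output equals $Tx$ for every $x=(x_1,\dots,x_s)^t$. It is \emph{linear} if all these functions are $\F_{q^n}$-linear.
\end{definition}

A \emph{linear solution} means a linear solution over $\F_{q^n}$ for some $n\ge1$.

For $C\subseteq\E$, let $K_C$ be the set of indices $i$ such that every path from $\sigma_i$ to $\rho$ uses an edge of $C$. We call $C$ a \emph{cut} if $K_C\ne\emptyset$, and we put
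\[
\mincut(\N,T)=\min_{C\text{ a cut}}\ \frac{|C|}{\rank T_{K_C}}.
\]

\section{Combinatorial framework}\label{Sec:framework}

\subsection{Minimum cut condition}

We begin with the cut-set bound of~\cite{AFKZ} for linear functions, and include its proof.

\begin{lemma}\label{Lemma:necessary}
If $\N$ has a solution for $T$, then $\mincut(\N,T)\ge1$.
\end{lemma}

\begin{proof}
Let $C$ be a cut, and set $x_i=0$ for $i\notin K_C$. Let $Y$ be the set of nodes that can reach $\rho$ without using $C$. It contains no source indexed by $K_C$, and every edge entering $Y$ from outside lies in $C$. By acyclicity, the receiver's output is therefore determined by the symbols on $C$. The output takes $(q^n)^{\rank T_{K_C}}$ values, so $|C|\ge\rank T_{K_C}$.
\end{proof}

\subsection{Edge-disjoint paths}

An edge \emph{leaves} a set of nodes if its tail is in the set and its head is not. The only outside result we use is the directed edge form of Menger's theorem (see~\cite{FF}): \emph{if at least $k$ edges leave every node set that contains $r$ but not $\rho$, then there are $k$ edge-disjoint paths from $r$ to $\rho$.}

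\begin{lemma}\label{Lemma:paths}
Suppose that $\mincut(\N,T)\ge1$ and that the columns $T_j$, $j\in J$, are linearly independent.
\begin{enumerate}[(i)]
\item If $X\subseteq\V\setminus\{\rho\}$ contains $\sigma_j$ for all $j\in J$, then at least $|J|$ edges leave $X$.
\item There are edge-disjoint paths $P_j$, $j\in J$, with $P_j$ running from $\sigma_j$ to $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C$ of edges leaving $X$ has $J\subseteq K_C$, so $|C|\ge\rank T_{K_C}\ge|J|$. This proves (i).

For (ii), add a node $r$ with one edge to each $\sigma_j$, $j\in J$. Suppose that $X\subseteq\V\setminus\{\rho\}$ contains exactly $k$ of these sources. Then $|J|-k$ new edges leave $X\cup\{r\}$, and so do at least $k$ old edges, by (i) applied to those $k$ sources. Menger's theorem gives $|J|$ edge-disjoint paths from $r$, one through each new edge.
\end{proof}

\section{Computing linear functions}\label{Sec:linear}

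We first treat the functions for which the min-cut condition is sufficient, then a class for which it is not, and finally the binary field. Both classes are described through the following relation from~\cite{AF}.

\begin{definition}
For $T,T'\in\F_q^{l\times s}$, write $T\sim T'$ if $T=QT'\Pi$ for some invertible matrix $Q$ over $\F_q$ and some permutation matrix $\Pi$.
\end{definition}

Our main result is \cite[Theorem~III.2]{AF}, with the additional conclusion that $n=1$ suffices.

\begin{theorem}\label{Th:solvable}
Let $T\in\F_q^{(s-1)\times s}$ satisfy $T\sim(I\ u)$, where $u$ is a column with no zero entry. A network $\N$ has a linear solution for $T$ if and only if $\mincut(\N,T)\ge1$. In that case it has a linear solution over $\F_q$.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{Lemma:necessary}, so assume that $\mincut(\N,T)\ge1$.

The kernel of $(I\ u)$ is spanned by $(-u^t,1)^t$. Hence the kernel of $T$ is spanned by a vector $w\in\F_q^s$ with no zero entry, and any $s-1$ columns of $T$ are independent. Put $y_i=x_i/w_i$. Since $Tw=0$,
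\[
Tx=\sum_{i=1}^{s-1}w_i\,(y_i-y_s)\,T_i ,
\]
so the receiver only needs the differences of the $y_i$. Using Lemma~\ref{Lemma:paths}(ii), fix edge-disjoint paths $P_1,\dots,P_{s-1}$ from $\sigma_1,\dots,\sigma_{s-1}$ to $\rho$.

A \emph{plan} consists of a set $K\subseteq\{1,\dots,s\}$ containing $s$, labels from $K$ on some of the edges, and, for each $i\in K\setminus\{s\}$, a node $v_i$ of $P_i$ and a pair $t_i\subseteq K$. Say that a node \emph{knows} $a\in K$ if it is $\sigma_a$ or the head of an edge labelled $a$. We require the following.
\begin{enumerate}[(a)]
\item The tail of each labelled edge knows its label, and $v_i$ knows both elements of $t_i$.
\item For $i\in K\setminus\{s\}$, the labelled edges of $P_i$ are exactly those before $v_i$. For $i\notin K$, no edge of $P_i$ is labelled.
\item The pairs $t_i$ are the edges of a tree with vertex set $K$.
\end{enumerate}

A plan defines a code over $\F_q$. Each edge labelled $a$ carries $y_a$. If $t_i=\{a,b\}$, then $v_i$ forms $y_a-y_b$ and sends it along the rest of $P_i$. All other edges carry $0$. No edge is assigned twice, by (b), and the nodes can compute these symbols, by (a) and acyclicity. By (c), the receiver obtains $y_a-y_b$ for all $a,b\in K$, by adding along paths of the tree. It remains to find a plan with $K=\{1,\dots,s\}$.

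The choice $K=\{s\}$, with no labels, is a plan. Take a plan that maximizes $|K|$ plus the number of labelled edges, and let $X$ be the set of nodes that know some element of $K$. Maximality has three consequences.

\begin{enumerate}[1)]
\item \emph{Every edge leaving $X$ lies on some $P_i$.} An edge leaving $X$ is unlabelled. If it lay on no $P_i$, we could label it with any index known to its tail.

\item \emph{If $i\notin K$, then $P_i$ does not meet $X$.} Suppose that a node $v$ of $P_i$ knows $c\in K$. We could add $i$ to $K$, label the edges of $P_i$ before $v$ with $i$, and set $v_i=v$ and $t_i=\{i,c\}$. This attaches a leaf to the tree.

\item \emph{If $i\in K\setminus\{s\}$, then no node of $P_i$ after $v_i$ is in $X$.} Suppose that such a node $v$ knows $c\in K$. Deleting $t_i$ splits the tree into two components. Let $a$ be the element of $t_i$ in the component that does not contain $c$. We could label the edges of $P_i$ from $v_i$ to $v$ with $a$, replace $v_i$ by $v$, and replace $t_i$ by $\{a,c\}$. This reconnects the tree.
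\end{enumerate}
None of these changes alters an existing label, and each touches at most one of the edge-disjoint paths. Each therefore preserves (a)--(c) and increases the quantity that was maximized.

By 1)--3) and (b), an edge leaving $X$ can only be the edge of $P_i$ with tail $v_i$, for some $i\in K\setminus\{s\}$. Thus at most $|K|-1$ edges leave $X$.

Suppose that $K\ne\{1,\dots,s\}$. Then $\rho\notin X$ by 2). The set $X$ contains the sources indexed by $K$, and their columns are independent. By Lemma~\ref{Lemma:paths}(i), at least $|K|$ edges leave $X$, which is a contradiction.
\end{proof}

\begin{remark}
The proof is an algorithm. Starting from $K=\{s\}$, apply the changes in 1)--3) in any order. After at most $s-1+|\E|$ changes none is available, and the plan is a solution. Since the nodes only copy and subtract, the same plan delivers all differences of messages taken from any abelian group.
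\end{remark}

\begin{example}
Let $s=3$. Take the paths
\[
P_1:\ \sigma_1\to\sigma_3\to m\to v\to\rho,
\qquad
P_2:\ \sigma_2\to\rho,
\]
and two further edges $(\sigma_1,v)$ and $(m,\sigma_2)$. Change 2) first places the subtraction $y_1-y_3$ at $\sigma_3$. The edge $(\sigma_3,m)$ is then occupied by this difference, so neither $y_1$ nor $y_3$ can reach $\sigma_2$. Change 1) sends $y_1$ along $(\sigma_1,v)$, and change 3) moves the subtraction to $v$. Now $y_3$ passes through $m$ and can be copied to $\sigma_2$, which sends $y_2-y_3$ to the receiver.
\end{example}

We turn to the converse, \cite[Theorem~III.5]{AF}. Its extension to nonlinear codes is due to Guang et al.~\cite{GYYL}. Our network generalizes the three-source example of~\cite{AF}, and a direct count replaces the general counting bound of~\cite{GYYL}.

\begin{theorem}\label{Th:unsolvable}
Let $T\in\F_q^{l\times s}$ satisfy $T\sim(I\ P)$, where $P$ has a zero entry. There is a network $\N$ with $\mincut(\N,T)=1$ that has no solution for $T$, linear or not, over any $\F_{q^n}$.
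\end{theorem}

\begin{proof}
Some row of $(I\ P)$ contains a $1$ and at least $l$ zeros. Hence the row space of $T$ contains a vector $\lambda$ with $\lambda_p=1$ for some index $p$, and with $\lambda_j=0$ for all $j$ in some set $D$ of $l$ indices. Let $\N$ have the edges
\[
(\sigma_j,\rho)\quad\text{for } j\ne p,
\qquad\qquad
(\sigma_p,\sigma_j)\quad\text{for } j\in D.
\]

Let $C$ be a cut. If $p\notin K_C$, then $C$ contains $(\sigma_j,\rho)$ for every $j\in K_C$, so $|C|\ge|K_C|$. If $p\in K_C$, then $|C|\ge l$, because there are $l$ edge-disjoint paths from $\sigma_p$ to $\rho$. In both cases $|C|\ge\rank T_{K_C}$. A single edge $(\sigma_j,\rho)$ is a cut, so $\mincut(\N,T)=1$.

Suppose that there is a solution over $\F_{q^n}$. For $j\in D$, let $g_j(x_j,x_p)$ be the symbol on $(\sigma_j,\rho)$. This is the only edge affected by $x_j$, and $T_j\ne0$. Therefore $x_j\mapsto g_j(x_j,1)$ is injective, and so it is a bijection of $\F_{q^n}$. Set $x_p=1$, choose $x_j$ with $g_j(x_j,1)=g_j(0,0)$ for each $j\in D$, and set all other messages to $0$. The receiver sees the same symbols as it does for the zero input, so $Tx=0$. This is impossible, since $\lambda x=1$.
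\end{proof}

For completeness we also prove \cite[Theorem~III.6]{AF}. Here $\mathbf 1$ denotes the all-one column.

\begin{theorem}\label{Th:binary}
Let $T\in\F_2^{l\times s}$ with $1<l<s$. Then either $T\sim(I\ \mathbf 1)$, or $T\sim(I\ P)$ for some $P$ with a zero entry.
\end{theorem}

\begin{proof}
Since $T$ has rank $l$, we have $T\sim(I\ P')$ for some $P'$. We are done unless $P'$ consists of two or more columns equal to $\mathbf 1$. In that case $T$ has two equal nonzero columns. Extend one of them to a basis of columns, move this basis to the front, and multiply by its inverse. The result has the form $(I\ P)$, and the other column has become a standard basis vector inside $P$. It has a zero entry because $l>1$.
\end{proof}

Thus, for a binary function with $1<l<s$, there are only two possibilities. Either every network satisfying the min-cut condition computes it with one bit per edge and exclusive-or operations, or some such network has no solution at all.

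\section{Conclusion}\label{Sec:conclusion}

For the functions in Theorem~\ref{Th:solvable}, the min-cut condition yields an explicit code over the source alphabet. We close with two questions.
\begin{itemize}
\item Over larger fields, Theorems~\ref{Th:solvable} and~\ref{Th:unsolvable} say nothing about matrices with $2\le l\le s-2$ in which every $l$ columns are independent. For which of these is the min-cut condition sufficient in every network?
\item The trees in our construction are the bases of the matroid formed by the differences $y_a-y_b$. Are there other target functions for which a similar exchange gives explicit codes, possibly under a stronger cut condition?
\end{itemize}

\end{document}
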